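\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

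\begin{document}
\title[Optimal well-posedness and asymptotic behavior]{Optimal small-data well-posedness and asymptotic behavior for the Blackstock--Crighton--Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Blackstock--Crighton--Westervelt equation of nonlinear acoustics with homogeneous Dirichlet conditions on an arbitrary bounded open subset of $\R^d$, $d\geq1$.

We prove global well-posedness for data that are small in the scaling-critical space $L^\infty\times L^\infty\times B^{-2}_{\infty,\infty}$. The solutions decay exponentially, with no loss against the spectral bound of the linearization. For $d\le3$, a finite higher order energy of any size remains finite and decays at the corresponding rate.

We also show that the result is optimal. Smallness of the data in this space is necessary for a solution to have small amplitude, the decay rate cannot be increased, and there are smooth data, arbitrarily small in supercritical Sobolev norms, for which no global weak solution exists.
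\end{abstract}

\maketitle

\section{Introduction}
Ultrasound of the intensity used in medical therapy and in industrial processing is not adequately described by the linear wave equation. The standard corrections are the second order equations of Kuznetsov and Westervelt. If heat conduction in the fluid is retained as a separate effect, one obtains models of higher order, which go back to Blackstock \cite{Bla63} and Crighton \cite{Cri79}. One of them is the Blackstock--Crighton--Westervelt equation for the acoustic velocity potential $\psi$. This paper is concerned with the problem
\begin{equation}\label{ibvp}
\begin{cases}
(a\Delta-\partial_t)(\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t)=\sigma(\psi_t^2)_{tt}&\text{in }\Om\times(0,T),\\
(\psi,\psi_t,\psi_{tt})=(\psi_0,\psi_1,\psi_2)&\text{on }\Om\times\{t=0\},\\
\psi=\Delta\psi=0&\text{on }\partial\Om\times(0,T).
\end{cases}
\end{equation}
The constants $a,b,c,\sigma>0$ stand for the thermal diffusivity, the diffusivity of sound, the speed of sound and the strength of the nonlinearity. The function $u=\psi_t$ is proportional to the acoustic pressure. In terms of $u$ the equation reads
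\begin{equation}\label{expanded}
(u+\sigma u^2)_{tt}-(a+b)\Delta u_t+ab\Delta^2u-c^2\Delta u+ac^2\Delta^2\psi=0,
\end{equation}
and it degenerates where $1+2\sigma u=0$.

Brunnhuber and Kaltenbacher \cite{BK14} proved global well-posedness and exponential decay for \eqref{ibvp} on smooth bounded domains of dimension $d\le3$. They assume smallness of an energy that contains four derivatives of $\psi_0$ and three derivatives of $\psi_1$ and $\psi_2$. They also computed the spectral bound $-\om_0$ of the linearization,
\begin{equation}\label{omega0}
\om_0=\min\{a\mu_1,\ b\mu_1/2,\ c^2/b\},
\end{equation}
where $\mu_1$ is the first Dirichlet eigenvalue of $-\Delta$. Brunnhuber \cite{Bru16} included the gradient nonlinearity of Kuznetsov type. The strongest result on \eqref{ibvp} known to us is due to Brunnhuber and Meyer \cite{BM16}. On smooth bounded domains of any dimension they obtain global solutions, decaying at any given rate $\om<\om_0$, for data that are small in
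\begin{equation}\label{BMspace}
W^4_p(\Om)\times W_p^{4-2/p}(\Om)\times W_p^{2-2/p}(\Om),\qquad p>\max\{d/4+1/2,\ d/3\}.
\end{equation}
Their paper also covers the gradient nonlinearity, Neumann conditions and inhomogeneous boundary data, which we do not consider. Further work deals with the limit $a\to0$ \cite{KT18}, periodic forcing \cite{CK19}, an abstract version in Banach spaces \cite{GLP21} and a related Cauchy problem \cite{CIP21}. For the second order models, Dekkers and Rozanova-Pierrat \cite{DR20} admit irregular domains, and Boudjeriou and Winkler \cite{BW26} recently reduced the smallness assumption to first order Sobolev norms.

We will show that no derivative of the data has to be small, or even to exist, and that $\partial\Om$ needs no regularity. The appropriate norm is suggested by scaling. For $c=0$, equation \eqref{expanded} is invariant under $u(x,t)\mapsto u(\lambda x,\lambda^2t)$. This preserves the $L^\infty$-norm of $u$ and the homogeneous $B^{-2}_{\infty,\infty}$-norm of $(u+\sigma u^2)_t$. Let $\B$ be the Dirichlet version of the latter space (Definition \ref{def:B}). Our main result, Theorem \ref{thm:main}, states that on every bounded open set $\Om\subset\R^d$ the problem is globally well-posed as soon as
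\begin{equation}\label{delta}
\delta=\norm{\psi_0}_{L^\infty}+\norm{\psi_1}_{L^\infty}+\norm{(1+2\sigma\psi_1)\psi_2}_\B
\end{equation}
is small, and that
\[
\norm{\psi(t)}_{L^\infty}+\norm{\psi_t(t)}_{L^\infty}\le C\delta\,\E^{-\om_0t}.
\]
The data admitted for \eqref{ibvp} in \cite{BK14,BM16} are included (Remark \ref{rem:compare}), and the endpoint rate $\om_0$ is attained. Conversely, every weak solution with nondegenerate data and small pressure arises in this way (Corollary \ref{cor:all}).

In Section 2 we fix notation and introduce the space of data.

In Section 3 we estimate the linear solution operators in $L^\infty$ for complex times and prove a maximal regularity estimate in an algebra of holomorphic functions. This estimate is a variant of maximal regularity in weighted H\"older spaces \cite[Chapter 4]{Lun95}. H\"older continuity is expressed through the growth of the derivative, as in a classical theorem of Hardy and Littlewood.

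Section 4 contains a linear energy estimate with the rate $\om_0$.

In Section 5 we solve the nonlinear problem. Using a scale-invariant fixed point space to treat quasilinear parabolic equations with small bounded data is an idea found, for instance, in the work of Koch and Lamm \cite{KL12}. We then show that for $d\le3$ the regularity and energy decay of \cite{BK14} hold for initial energies of any size, provided $\delta$ is small.

Section 6 proves optimality. The nonexistence result there uses the test function method of Mitidieri and Pohozaev \cite{MP01}.

Appendix A states the results that we quote from the literature.

\section{Notation and preliminaries}
Let $\Om\subset\R^d$, $d\geq1$, be nonempty, open and bounded. Unless indicated otherwise, constants $C$ depend only on $\Om,a,b,c,\sigma$. We write $L^p=L^p(\Om)$ with norm $\norm{\cdot}_p$, and $\norm{\cdot}=\norm{\cdot}_2$. The bracket $\spr vw$ denotes $\int_\Om vw\,dx$ or the duality extending it. Data and solutions are real. Spaces are complexified when a complex parameter occurs.

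Let $\A$ be the negative Dirichlet Laplacian, that is, the self-adjoint operator in $L^2$ associated with the form $\int_\Om\nabla v\cdot\nabla w\,dx$ on $H_0^1(\Om)$. As in \cite{BK14}, the boundary conditions in \eqref{ibvp} are imposed by replacing $-\Delta$ with $\A$. There is an orthonormal basis of real eigenfunctions $e_j$ with eigenvalues $0<\mu_1\le\mu_2\le\dots\to\infty$. We put $[v]_j=\spr v{e_j}$. Functions of $\A$ act on the dual spaces $\D(\A^n)'$ through these coefficients.

Theorem \ref{thm:gauss}(i), the bound $\norm{\E^{-t\A}}_{L(L^2)}\le\E^{-\mu_1t}$ and the inclusion $L^\infty\subset L^2$ give
\begin{equation}\label{ultra}
\norm{\E^{-t\A}v}_\infty\le Ct^{-d/(2q)}\E^{-\mu_1t/2}\norm v_q,\qquad t>0,\ 1\le q\le\infty.
\end{equation}
Hence $\A^{-n}=\frac1{(n-1)!}\int_0^\infty t^{n-1}\E^{-t\A}dt$ maps $L^q$ into $L^\infty$ if $n>d/(2q)$. In particular, $\A^{-1}$ is bounded on $L^\infty$ and, by duality, on $L^1$, and $\D(\A)\hookrightarrow L^\infty$ if $d\le3$. The space $\D_\infty=\bigcap_n\D(\A^n)$ satisfies $C_c^\infty(\Om)\subset\D_\infty\subset L^\infty$. From Theorem \ref{thm:gauss}(ii), duality and \eqref{ultra} we also get
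\begin{equation}\label{analytic}
\norm{\A^n\E^{-t\A}v}_q\le Ct^{-n}\norm v_q,\qquad t>0,\ n\in\{0,1,2\},\ q\in\{1,\infty\}.
\end{equation}

\begin{lemma}\label{lem:res}
Let $p\in\{2,\infty\}$. Then $R(\zeta)=(\zeta+\A)^{-1}$ is meromorphic on $\C$ with values in $L(L^p)$. Its poles are the points $-\mu_j$, and they are simple. For each $\vartheta<\pi$,
\begin{equation}\label{res}
\norm{R(\zeta)}_{L(L^p)}\le C_\vartheta(1+|\zeta|)^{-1}\qquad\text{if }|\arg\zeta|\le\vartheta.
\end{equation}
\end{lemma}
\begin{proof}
For $p=2$ this is the spectral theorem. The statements on poles carry over to $p=\infty$ by the identity
\[
R(\zeta)=\sum_{i=0}^{n-1}(-\zeta)^i\A^{-i-1}+(-\zeta)^n\A^{-n}R(\zeta)
\]
with $n>d/4$, since then $\A^{-n}\in L(L^2,L^\infty)$. This also gives \eqref{res} for bounded $\zeta$. For large $\zeta$, \eqref{res} is dual to the estimate in Theorem \ref{thm:gauss}(ii).
\end{proof}

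\begin{definition}\label{def:B}
Let $\B$ be the space of all $\chi\in\D(\A^2)'$ with
\[
\norm\chi_\B:=\sup_{t>0}\,t\,\norm{\E^{-t\A}\chi}_\infty<\infty.
\]
The space of data is $\X=L^\infty\times L^\infty\times\B$, equipped with the sum of the three norms.
\end{definition}

This is the heat semigroup description of $B^{-2}_{\infty,\infty}$. By \eqref{analytic} and \eqref{ultra},
\begin{equation}\label{Bemb}
\norm{\A v}_\B\le C\norm v_\infty,\qquad\norm\chi_\B\le C\norm\chi_q\quad\text{for }q=\max\{1,d/2\}.
\end{equation}
Since $R(r)^2=\int_0^\infty t\,\E^{-rt}\E^{-t\A}dt$, we also have
\begin{equation}\label{Bres}
\norm{R(r)^2\chi}_\infty\le r^{-1}\norm\chi_\B,\qquad r>0.
\end{equation}
In particular, $\A^{-2}=(I+\A^{-1})^2R(1)^2$ is bounded from $\B$ to $L^\infty$.

\section{The linear problem}
\subsection{Characteristic roots}
We put $\kappa=c^2/b$ and
\[
\cL=(\partial_t+a\A)(\partial_t^2+b\A\partial_t+c^2\A),
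\]
so that the equation in \eqref{ibvp} becomes $\cL\psi=-\sigma(\psi_t^2)_{tt}$. On the $j$-th coefficient, $\cL$ acts as $P_j(\partial_t)$, where
\[
P_j(s)=(s+a\mu_j)Q_j(s),\qquad Q_j(s)=s^2+b\mu_j(s+\kappa).
\]
Let $k_j$ be the solution of $P_j(\partial_t)k_j=0$ with $k_j(0)=k_j'(0)=0$ and $k_j''(0)=1$. For $n\le2$ the Laplace transform of $k_j^{(n)}$ is $s^n/P_j(s)$. The first part of the next lemma is the spectral bound of \cite{BK14}.

\begin{lemma}\label{lem:roots}
The supremum of the real parts of all roots of all $P_j$ is $-\om_0$. Only finitely many of these roots lie in $U=\C\setminus(-\infty,-\kappa]$, and the roots of $Q_j$ in $U$ are non-real. Every root of $P_j$ with real part $-\om_0$ is simple.
\end{lemma}
\begin{proof}
Since $Q_j>0$ on $[-\kappa,\infty)$, real roots of $Q_j$ are smaller than $-\kappa\le-\om_0$. The larger one tends to $-\kappa$ as $j\to\infty$. Non-real roots occur exactly when $\mu_j<4\kappa/b$. They are simple and have real part $-b\mu_j/2$. This case does occur for $j=1$ if $\om_0=b\mu_1/2$, because then $\mu_1\le2\kappa/b$. The remaining root of $P_j$ is $-a\mu_j$, and all claims follow.
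\end{proof}

\subsection{The homogeneous equation}
\begin{notation}
For $\re z>0$ let $\rho(z)=\min\{\re z,1\}$. For $\alpha>0$ we use the open convex sets
\[
\Sigma_\alpha=\{z\in\C:\ \re z>0,\ |\im z|<\alpha\rho(z)\}.
\]
\end{notation}

\begin{proposition}\label{prop:kernels}
Let $p\in\{2,\infty\}$. There are holomorphic functions $G_0,G_1,G_2:\Sigma_1\to L(L^p)$ and $G_*:\Sigma_1\to L(\B,L^\infty)$ such that
\[
[G_n(z)v]_j=\mu_j^{2-n}k_j^{(n)}(z)[v]_j,\qquad[G_*(z)\chi]_j=k_j'(z)[\chi]_j.
\]
The norm of each of these operators is at most $C\E^{-\om_0\re z}$.
\end{proposition}
\begin{proof}
For $s\in U$ put $\xi=s/a$ and $\zeta=s^2/(b(s+\kappa))$. Then
\[
P_j(s)=ab(s+\kappa)(\xi+\mu_j)(\zeta+\mu_j),
\]
so the Laplace transforms of $G_n$ and $G_*$ have to be
\[
F_n(s)=\frac{s^n\A^{2-n}R(\xi)R(\zeta)}{ab(s+\kappa)},\qquad F_*(s)=sF_0(s)\A^{-2}.
\]
By Lemma \ref{lem:res} and $\A R(\zeta)=I-\zeta R(\zeta)$, these functions are meromorphic on $U$ with values in $L(L^p)$ and $L(\B,L^\infty)$, respectively. The poles of $R(\xi)$ are real and simple. Since $\zeta+\mu_j=Q_j(s)/(b(s+\kappa))$, the poles of $s\mapsto R(\zeta)$ in $U$ are non-real and simple. By Lemma \ref{lem:roots}, each $F\in\{F_0,F_1,F_2,F_*\}$ therefore has finitely many poles $s_l$ in $U$, all simple and with $\re s_l\le-\om_0$.

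Fix $\vartheta<\vartheta'<\pi$, let $|\arg(s+\kappa)|\le\vartheta$ and put $r=1+|s|$. We claim that
\[
J(s)=(r+\A)^2R(\xi)R(\zeta)
\]
stays bounded in $L(L^p)$ as $s\to\infty$ and as $s\to-\kappa$. For large $s$, both $\xi$ and $\zeta$ have modulus comparable to $r$ and argument in $[-\vartheta',\vartheta']$. Thus the two factors in $J=(I+(r-\xi)R(\xi))(I+(r-\zeta)R(\zeta))$ are bounded by \eqref{res}.

For $s$ near $-\kappa$, the modulus of $\zeta$ is comparable to $|s+\kappa|^{-1}$ and $|\arg\zeta|\le\vartheta'$, so $\norm{R(\zeta)}\le C_{\vartheta'}|s+\kappa|$. Moreover, $\norm{R(\xi)}\le C|s+\kappa|^{-1}$, because $R$ has at worst a simple pole at $-\kappa/a$. The claim now follows from the partial fraction decomposition
\[
J(s)=I+\frac{(r-\xi)^2R(\xi)-(r-\zeta)^2R(\zeta)}{\zeta-\xi}.
\]

We have
\[
ab(s+\kappa)F_n(s)=J(s)\,s^n\A^{2-n}R(r)^2,\qquad ab(s+\kappa)F_*(s)=J(s)\,sR(r)^2,
\]
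and the factors following $J(s)$ are uniformly bounded by \eqref{res} and \eqref{Bres}. Let $Z_l$ be the residue of $F$ at $s_l$. It follows that $\tilde F(s)=F(s)-\sum_lZ_l/(s-s_l)$ is holomorphic on $U$, and that $(s+\kappa)\tilde F(s)$ is bounded on each sector $|\arg(s+\kappa)|\le\vartheta<\pi$. By Theorem \ref{thm:laplace}, $\tilde F$ is the Laplace transform of a holomorphic function $\tilde G$ with $\norm{\tilde G(z)}\le C\E^{-\kappa\re z}$ on $\Sigma_1$.

Since $|\im z|<1$ on $\Sigma_1$, the function $G(z)=\tilde G(z)+\sum_l\E^{s_lz}Z_l$ satisfies the asserted bound. Its Laplace transform is $F$. The formulas for the coefficients follow from the uniqueness of Laplace transforms and the identity theorem.
\end{proof}

\subsection{The inhomogeneous equation}
A source term $f_{tt}$ in the equation for $\psi$ contributes to $\psi_t$ the term
\[
\M f(z)=\frac{d}{dz}\int_0^zG_2(z-w)f(w)\,dw
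\]
(see Lemma \ref{lem:modes}). Since $G_2'(z)$ is only of order $1/|z|$ near $0$, this is a singular integral. The following spaces are stable under products and under $\M$.

\begin{definition}
For $0<T\le\infty$ let $S_T=\{z\in\Sigma_{1/4}:\re z<T\}$ and $\nu(z)=\operatorname{dist}(z,\partial S_T)$. For $p\in\{2,\infty\}$ and $\om\in\{\om_0,2\om_0\}$, let $Y^p_\om(T)$ be the Banach space of holomorphic functions $f:S_T\to L^p$ which are real on $(0,T)$ and satisfy
\[
\norm f_{Y^p_\om(T)}=\sup_{z\in S_T}\E^{\om\re z}\Big(\norm{f(z)}_p+\sqrt{\rho(z)\nu(z)}\,\norm{f'(z)}_p\Big)<\infty.
\]
We abbreviate $Y^p(T)=Y^p_{\om_0}(T)$.
\end{definition}

The product rule gives
\begin{equation}\label{algebra}
\norm{fg}_{Y^p_{2\om_0}(T)}\le\norm f_{Y^\infty(T)}\norm g_{Y^p(T)}.
\end{equation}
Note that $\nu\le\rho/4$, and that for $z\in\Sigma_{1/2}$ the disc of radius $\rho(z)/4$ about $z$ lies in $\Sigma_1$. If $f$ is holomorphic on all of $\Sigma_1$, Cauchy's estimate therefore yields
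\begin{equation}\label{restrict}
\norm f_{Y^p(T)}\le C\sup\{\E^{\om_0\re z}\norm{f(z)}_p:\ z\in\Sigma_1,\ \re z<2T\}.
\end{equation}

\begin{proposition}\label{prop:maxreg}
There is $C_\M\geq1$ such that for $p\in\{2,\infty\}$ and all $T\in(0,\infty]$,
\[
\norm{\M f}_{Y^p(T)}\le C_\M\norm f_{Y^p_{2\om_0}(T)}.
\]
\end{proposition}
\begin{proof}
Write $G=G_2$ and let $f$ have norm one. By Cauchy's estimate on discs of radius $\rho(w)/4$ and $\nu(w)/2$, respectively,
\begin{align}
\norm{G^{(n)}(w)}&\le C\rho(w)^{-n}\E^{-\om_0\re w},&&w\in\Sigma_{1/2},\ n=0,1,2,\label{Gn}\\
\norm{f^{(n)}(w)}_p&\le C\rho(w)^{-1/2}\nu(w)^{1/2-n}\E^{-2\om_0\re w},&&w\in S_T,\ n=1,2.\label{fn}
\end{align}
The convolution equals $z\int_0^1G((1-\theta)z)f(\theta z)\,d\theta$, so it is holomorphic on $S_T$ and real on $(0,T)$.

Fix $z\in S_T$ and put $t=\re z$, $\rho=\rho(z)$, $\nu=\nu(z)$ and $z_0=t-\rho/2$. Then $z-z_0\in\Sigma_{1/2}$ and $|z-z_0|\le\rho$. The open disc of radius $\rho/10$ about $z_0$ lies in $S_T$. The distance to the boundary is concave on the convex set $S_T$, so the points $w_\theta=(1-\theta)z+\theta z_0$, $0\le\theta\le1$, satisfy
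\begin{equation}\label{path}
\nu(w_\theta)\geq(1-\theta)\nu+\frac{\theta\rho}{10}\geq\frac{\nu+\theta\rho}{20},\qquad\rho(w_\theta)\geq\frac\rho2.
\end{equation}

For $w\neq0,z$ in the closed triangle with vertices $0,z_0,z$, convexity gives $w\in S_T$ and $z-w\in\Sigma_{1/2}$. The integrand is bounded there, so Cauchy's theorem allows us to integrate through $z_0$:
\[
\int_0^zG(z-w)f(w)\,dw=\int_0^{z_0}G(z-w)f(w)\,dw+\int_0^{z-z_0}G(w)f(z-w)\,dw.
\]
This identity persists if $z$ is varied slightly while $z_0$ is kept fixed. Differentiating it once and twice, we find
\begin{align*}
\M f(z)&=\int_0^{z_0}G'(z-w)f(w)\,dw+G(z-z_0)f(z_0)+\int_{z_0}^zG(z-w)f'(w)\,dw,\\
(\M f)'(z)&=\int_0^{z_0}G''(z-w)f(w)\,dw+G'(z-z_0)f(z_0)+G(z-z_0)f'(z_0)\\
&\qquad+\int_{z_0}^zG(z-w)f''(w)\,dw.
\end{align*}
We estimate the first formula ($n=1$) and the second ($n=2$) together. On $[0,z_0]$ we have $\rho(z-w)\geq\rho/2$. By \eqref{Gn}, the first integral is at most
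\[
C\rho^{-n}\E^{-\om_0t}\int_0^t\E^{-\om_0w}dw\le C\rho^{1-n}\E^{-\om_0t}.
\]
The terms evaluated at $z_0$ obey the same bound, by \eqref{Gn}, \eqref{fn} and $\nu(z_0)\geq\rho/10$. By \eqref{fn} and \eqref{path}, the last integral is at most
\[
C\E^{-\om_0t}\rho^{1/2}\int_0^1(\nu+\theta\rho)^{1/2-n}d\theta\le C\E^{-\om_0t}(\rho\nu)^{(1-n)/2}.
\]
Since $\rho^{-1}\le(\rho\nu)^{-1/2}$, the proposition follows.
\end{proof}

\section{Energy estimates}
The estimate of this section is needed only for the higher regularity of solutions.

\begin{notation}
We put $\om_-=\frac34\om_0$, $\om_+=\frac32\om_0$ and $|f|_\pm=\norm{\E^{\om_\pm t}f}_{L^2(0,\infty;L^2)}$, and use the same notation for scalar functions of $t$. Further,
\begin{align*}
E[\phi](t)&=\norm{\A^2\phi(t)}^2+\norm{\A^{3/2}\phi_t(t)}^2+\norm{\A^{1/2}\phi_{tt}(t)}^2,\\
\V_T&=H^3(0,T;L^2)\cap H^2(0,T;\D(\A))\cap H^1(0,T;\D(\A^2)).
\end{align*}
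\end{notation}

\begin{proposition}\label{prop:energy}
Let $|f|_+<\infty$, and prescribe $(\phi,\phi_t,\phi_{tt})(0)$ in the space $\D(\A^2)\times\D(\A^{3/2})\times\D(\A^{1/2})$. Then the solution of $\cL\phi=f$, defined coefficientwise, belongs to $\V_T$ for all $T<\infty$, the triple $(\phi,\phi_t,\phi_{tt})$ is continuous with values in that space, and
\[
\sup_{t\geq0}\E^{2\om_0t}E[\phi](t)+|\phi_{ttt}|_-^2+|\A\phi_{tt}|_-^2+|\A^2\phi_t|_-^2+|\A^2\phi|_-^2\le C\big(E[\phi](0)+|f|_+^2\big).
\]
\end{proposition}
\begin{proof}
It suffices to prove the estimate for each scalar equation $P_j(\partial_t)\phi=f$, with $\A$ replaced by $\mu=\mu_j$ and with $C$ independent of $j$. Summation over $j$ then gives all assertions. Put $N^2=E[\phi](0)+|f|_+^2$.

For fixed $j$, the solutions of the homogeneous equation and their derivatives are $O(\E^{-\om_0t})$ by Lemma \ref{lem:roots}. Since $\om_-<\om_0<\om_+$, Duhamel's formula and the Cauchy--Schwarz inequality give the estimate with a constant depending on $j$. We may thus assume that $\mu\geq1$ is so large that
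\[
Q_j(s)=(s+\lambda_0)(s+\lambda_1),\qquad\kappa<\lambda_0\le2\kappa,\qquad b\mu/2\le\lambda_1\le b\mu,
\]
and $\min\{a\mu,\lambda_1\}\geq2\om_+$.

If $y'+\lambda y=h$ with $\lambda\geq2\om_+$, multiplication by $\lambda\E^{2\om_+t}y$ and integration yield
\begin{equation}\label{scalar}
\lambda^{1/2}\sup_t\E^{\om_+t}|y(t)|+\lambda|y|_++|y'|_+\le C\big(\lambda^{1/2}|y(0)|+|h|_+\big).
\end{equation}
Let $y_1=\phi'+\lambda_0\phi$ and $y_2=y_1'+\lambda_1y_1$. Then $y_2'+a\mu y_2=f$ and $\mu^{3/2}|y_1(0)|+\mu^{1/2}|y_2(0)|\le CN$. Applying \eqref{scalar} first to $y_2$ and then to $y_1$ gives
\begin{align*}
\mu^{1/2}\sup_t\E^{\om_+t}|y_2(t)|+\mu|y_2|_++|y_2'|_+&\le CN,\\
\mu^{3/2}\sup_t\E^{\om_+t}|y_1(t)|+\mu^2|y_1|_++\mu|y_1'|_+&\le CN.
\end{align*}
From $y_1'=y_2-\lambda_1y_1$ we also get $\mu^{1/2}\sup_t\E^{\om_+t}|y_1'(t)|+|y_1''|_+\le CN$. Since $\lambda_0\geq\om_0$,
\[
\mu^2\E^{\om_0t}|\phi(t)|\le\mu^2|\phi(0)|+\mu^2\int_0^t\E^{\om_0\tau}|y_1(\tau)|\,d\tau\le CN,
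\]
and hence $\mu^2|\phi|_-\le CN$. The bounds for $\phi'$, $\phi''$ and $\phi'''$ follow successively from $\phi^{(n+1)}=y_1^{(n)}-\lambda_0\phi^{(n)}$.
\end{proof}

\section{Well-posedness of the nonlinear problem}
\subsection{Weak solutions}
In view of \eqref{expanded}, the third datum enters only through the initial value
\[
\chi=(1+2\sigma\psi_1)\psi_2
\]
of $(u+\sigma u^2)_t$. We therefore take $\Psi=(\psi_0,\psi_1,\chi)$ as the data, and we abbreviate
\[
\beta=\psi_1+\sigma\psi_1^2,\qquad\gamma=\chi+(a+b)\A\psi_1.
\]

\begin{definition}\label{def:weak}
Let $\Psi\in L^2\times L^2\times\D(\A^2)'$ and $T<\infty$. A function $\psi\in H^1(0,T;L^2)$ with $\psi(0)=\psi_0$ is a weak solution of \eqref{ibvp} on $(0,T)$ if $u=\psi_t$ satisfies
\begin{equation}\label{weak}
\begin{aligned}
\int_0^T\Big\{&\spr{u+\sigma u^2}v\theta''-(a+b)\spr u{\A v}\theta'+\spr u{ab\A^2v+c^2\A v}\theta\\
&+ac^2\spr\psi{\A^2v}\theta\Big\}dt=\spr\gamma v\theta(0)-\spr\beta v\theta'(0)
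\end{aligned}
\end{equation}
for all $v\in\D_\infty$ and $\theta\in C_c^2([0,T))$. A global weak solution is a function on $(0,\infty)$ which is a weak solution on every bounded interval $(0,T)$.
\end{definition}

Integration by parts shows that strong solutions are weak solutions. Below, $*$ denotes convolution on $(0,t)$.

\begin{lemma}\label{lem:modes}
A function $\psi\in H^1(0,T;L^2)$ with $\psi(0)=\psi_0$ is a weak solution if and only if, for all $j$ and almost everywhere on $(0,T)$,
\begin{equation}\label{modes}
[u]_j=-ac^2\mu_j^2k_j[\psi_0]_j+k_j'[\gamma]_j+k_j''[\beta]_j-\sigma\big(k_j''*[u^2]_j\big)'.
\end{equation}
\end{lemma}
\begin{proof}
The eigenfunction expansion of $v\in\D_\infty$ converges in every $\D(\A^n)$, hence in $L^\infty$. So it suffices to take $v=e_j$ and smooth $\theta$ in \eqref{weak}. Extend $\Phi=[\psi-\psi_0]_j$ and $h=\sigma[u^2]_j$ by zero to $t<0$. Then \eqref{weak} says that
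\[
P_j(\partial_t)\Phi=-ac^2\mu_j^2[\psi_0]_j\mathbf 1_{t>0}+[\gamma]_j\delta_0+[\beta]_j\delta_0'-h''
\]
as distributions on $(-\infty,T)$, where $\delta_0$ is the Dirac measure. The only solution vanishing for $t<0$ is obtained by convolution with $k_j\mathbf 1_{t>0}$. For $t>0$ it equals
\[
-ac^2\mu_j^2[\psi_0]_j\,(k_j*1)+[\gamma]_jk_j+[\beta]_jk_j'-k_j''*h.
\]
This function and $\Phi$ are absolutely continuous and vanish at $t=0$. They agree if and only if their derivatives do, which is \eqref{modes}.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $\psi$ and $\tilde\psi$ be weak solutions on $(0,T)$ with the same data. If $2\sigma|\psi_t|\le\frac12$ and $2\sigma|\tilde\psi_t|\le1$ almost everywhere, then $\psi=\tilde\psi$.
\end{proposition}
\begin{proof}
Let $w=\psi_t-\tilde\psi_t$ and $f=\sigma(\psi_t+\tilde\psi_t)w$, and extend $f$ by zero to $t>T$. On $(0,T)$ we have $|f|\le\frac34|w|$ and $[w]_j=-(k_j''*[f]_j)'$. The operator $h\mapsto(k_j''*h)'$ multiplies Laplace transforms by
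\[
\frac{s^3}{P_j(s)}=\frac s{s+a\mu_j}\cdot\frac1{1+\lambda},\qquad\lambda=\frac{b\mu_j}s\Big(1+\frac\kappa s\Big).
\]
For $\re s=2\kappa$ the first factor has modulus at most one. Moreover, $|\arg\lambda|\le\frac\pi2+\frac\pi6$, so $|1+\lambda|\geq\frac{\sqrt3}2$. Plancherel's theorem and summation over $j$ give
\[
\norm{\E^{-2\kappa t}w}_{L^2(0,T;L^2)}\le\tfrac2{\sqrt3}\norm{\E^{-2\kappa t}f}_{L^2(0,T;L^2)}\le\tfrac{\sqrt3}2\norm{\E^{-2\kappa t}w}_{L^2(0,T;L^2)}.
\]
Hence $w=0$.
\end{proof}

\subsection{Local well-posedness}
For $\Psi\in\X$ we define
\begin{equation}\label{ustar}
u_*(z)=-ac^2G_0(z)\psi_0+G_*(z)\gamma+G_2(z)\beta.
\end{equation}
By Proposition \ref{prop:kernels}, \eqref{Bemb} and \eqref{restrict}, the map $\Psi\mapsto u_*$ is Lipschitz continuous from bounded subsets of $\X$ to $Y^\infty(\infty)$, and it sends $0$ to $0$. Put $\bar m=1/(4\sigma C_\M)$.

\begin{proposition}\label{prop:fixed}
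Let $\Psi\in\X$ and $0<T\le\infty$ satisfy $\norm{u_*}_{Y^\infty(T)}\le\bar m/2$. Then the equation
\begin{equation}\label{fixed}
u=u_*-\sigma\M(u^2)
\end{equation}
has exactly one solution with $\norm u_{Y^\infty(T)}\le\bar m$. The map $u_*\mapsto u$ has Lipschitz constant at most $2$ in $Y^\infty(T)$. The function $\psi(t)=\psi_0+\int_0^tu\,d\tau$ is a weak solution on $(0,T)$, global if $T=\infty$, and $2\sigma|\psi_t|\le\frac12$.
\end{proposition}
\begin{proof}
Denote the right-hand side of \eqref{fixed} by $\mathcal T(u)$. Let $u,\tilde u$ lie in the closed ball of radius $\bar m$ in $Y^\infty(T)$. Proposition \ref{prop:maxreg} and \eqref{algebra} give
\begin{align*}
\norm{\mathcal T(u)}_{Y^\infty(T)}&\le\bar m/2+\sigma C_\M\bar m^2\le\bar m,\\
\norm{\mathcal T(u)-\mathcal T(\tilde u)}_{Y^\infty(T)}&\le2\sigma C_\M\bar m\norm{u-\tilde u}_{Y^\infty(T)}=\tfrac12\norm{u-\tilde u}_{Y^\infty(T)}.
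\end{align*}
Banach's fixed point theorem yields the solution and the Lipschitz bound. Taking coefficients in \eqref{fixed} gives \eqref{modes}. Finally, $2\sigma\bar m\le\frac12$.
\end{proof}

We also need local strong solutions for data of large energy.

\begin{definition}
Let $d\le3$. The data are called regular if $\chi=(1+2\sigma\psi_1)\psi_2$ with $\psi_0,\psi_1\in\D(\A^2)$ and $\psi_2\in\D(\A^{3/2})$, and if there is $\psi_3\in\D(\A^{1/2})$ such that
\begin{equation}\label{compat}
(1+2\sigma\psi_1)\psi_3+2\sigma\psi_2^2+(a+b)\A\psi_2+(ab\A^2+c^2\A)\psi_1+ac^2\A^2\psi_0=0.
\end{equation}
\end{definition}

Equation \eqref{compat} is \eqref{expanded} at $t=0$, with $\psi_3=\psi_{ttt}(0)$. All data in $C_c^\infty(\Om)$ with $1+2\sigma\psi_1>0$ are regular.

\begin{proposition}\label{prop:localstrong}
Let $d\le3$. There is $\varepsilon_1>0$ with the following property. For all regular data with $\norm{\psi_1}_\infty\le\varepsilon_1$ there are $T>0$ and a solution $\psi$ of \eqref{ibvp} with $\psi,\psi_t\in\V_T$ and $\psi_{ttt}(0)=\psi_3$.
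\end{proposition}
\begin{proof}
We solve the differentiated equation $\cL u=-\sigma(u^2)_{ttt}$. Let $g$ solve $\cL g=0$ with initial values $(\psi_1,\psi_2,\psi_3)$. By Proposition \ref{prop:energy}, $g\in\V_1\subset C^1([0,1];L^\infty)$.

For $T\le1$ write $\norm\cdot_{(T)}$ for the norm of $L^2(0,T;L^2)$. Let $\V_T^0$ consist of all $w\in\V_T$ with $w=w_t=w_{tt}=0$ at $t=0$, and put
\[
\norm w_{\V}=\norm{w_{ttt}}_{(T)}+\norm{\A w_{tt}}_{(T)}+\norm{\A^2w_t}_{(T)}.
\]
Extending source terms by zero in Proposition \ref{prop:energy}, we see that $\cL^{-1}:L^2(0,T;L^2)\to\V^0_T$ has norm at most $C_1$, independently of $T\le1$. Since $\D(\A)\hookrightarrow L^\infty$, integration from $t=0$ gives
\[
\norm w_{C^1([0,T];L^\infty)}+\norm{w_{tt}}_{(T)}\le CT^{1/2}\norm w_\V,\qquad w\in\V_T^0.
\]
By Leibniz's rule we obtain, for $w,\tilde w\in\V_T^0$ and a constant $C_g$ depending on $g$,
\begin{align*}
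\norm{(gw)_{ttt}}_{(T)}&\le\big(\norm{\psi_1}_\infty+C_gT^{1/2}\big)\norm w_\V,\\
\norm{(w\tilde w)_{ttt}}_{(T)}&\le CT^{1/2}\norm w_\V\norm{\tilde w}_\V.
\end{align*}
Also $\norm{(g^2)_{ttt}}_{(T)}\to0$ as $T\to0$. Choose $\varepsilon_1=1/(4\sigma C_1)$. For small $T$, the map $w\mapsto-\sigma\cL^{-1}(g^2+2gw+w^2)_{ttt}$ is then a contraction of the closed unit ball of $\V_T^0$.

With its fixed point $w$, put $u=g+w$ and $\psi=\psi_0+\int_0^tu\,d\tau$. The function $\cL\psi+\sigma(u^2)_{tt}\in H^1(0,T;L^2)$ has derivative zero, and it vanishes at $t=0$ by \eqref{compat}. Hence $\psi$ solves \eqref{ibvp}.
\end{proof}

\subsection{Global well-posedness}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^d$, $d\geq1$, be any nonempty bounded open set, and let $\om_0$ be given by \eqref{omega0}. There are $\varepsilon,C>0$ such that for all $\Psi=(\psi_0,\psi_1,\chi)\in\X$ with $\norm\Psi_\X\le\varepsilon$, problem \eqref{ibvp} has a global weak solution $\psi$ with the following properties.
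\begin{enumerate}
\item[(i)] The map $\psi:(0,\infty)\to L^\infty$ is real analytic, $2\sigma|\psi_t|\le\frac12$, and for $t>0$, $n\geq0$,
\begin{align}
\norm{\psi(t)}_\infty+\norm{\psi_t(t)}_\infty&\le C\E^{-\om_0t}\norm\Psi_\X,\label{decay}\\
\norm{\partial_t^{n+1}\psi(t)}_\infty&\le C\,n!\,\Big(\frac5{\min\{t,1\}}\Big)^n\E^{-\om_0t}\norm\Psi_\X.\label{decayn}
\end{align}
\item[(ii)] A weak solution $\tilde\psi$ on $(0,T)$ with the same data coincides with $\psi$ if $2\sigma|\tilde\psi_t|\le1$ almost everywhere. The same holds, without a bound on $\tilde\psi_t$, if $\tilde\psi_t\in C([0,T];L^\infty)$ and $\tilde\psi_t(0)=\psi_1$.
\item[(iii)] The solutions $\psi,\tilde\psi$ for two such data $\Psi,\tilde\Psi$ satisfy
\[
\norm{(\psi-\tilde\psi)(t)}_\infty+\norm{(\psi_t-\tilde\psi_t)(t)}_\infty\le C\E^{-\om_0t}\norm{\Psi-\tilde\Psi}_\X.
\]
\item[(iv)] If in addition $\A^{-1}\chi\in L^2$, then $\psi_t(t)\to\psi_1$ in $L^2$ as $t\to0$.
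\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Step 1.} Existence and decay.
Let $\varepsilon\le1/(4\sigma)$ be so small that Proposition \ref{prop:fixed} applies with $T=\infty$. It gives a global weak solution for which $u=\psi_t$ satisfies $\norm u_{Y^\infty(\infty)}\le C\norm\Psi_\X$ and depends Lipschitz continuously on $\Psi$. The disc of radius $\rho(t)/5$ about $t>0$ lies in $S_\infty$, so Cauchy's estimate yields \eqref{decayn}.

Next we integrate \eqref{modes} over $(0,\infty)$. We have $\int_0^\infty k_j\,dt=1/P_j(0)=1/(ac^2\mu_j^2)$. The functions $k_j$, $k_j'$ and $k_j''*[u^2]_j$ vanish at $0$ and at $\infty$. Therefore $\int_0^\infty u\,dt=-\psi_0$, that is,
\[
\psi(t)=-\int_t^\infty u(\tau)\,d\tau.
\]
This proves (i) and (iii).

\smallskip\noindent\textbf{Step 2.} Uniqueness.
The first part of (ii) is Proposition \ref{prop:unique}. In the second part, $2\sigma\norm{\tilde\psi_t(t)}_\infty$ is continuous and at most $\frac12$ at $t=0$. Suppose it reaches the value $1$ for the first time at $t_1$. Then $\tilde\psi=\psi$ on $(0,t_1)$ by the first part, so it is at most $\frac12$ on $(0,t_1)$, contradicting continuity. Hence the first part applies on $(0,T)$.

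\smallskip\noindent\textbf{Step 3.} The initial value.
For a function $v$ independent of $z$ we have $\M v=G_2v$. Thus \eqref{fixed} can be written as
\[
u-\psi_1=h-\sigma\M\big((u+\psi_1)(u-\psi_1)\big),\qquad h=-ac^2G_0\psi_0+G_1\A^{-1}\gamma+(G_2-I)\psi_1,
\]
where $\A^{-1}\gamma\in L^2$ under the assumption of (iv). The operators $G_0(z)$, $G_1(z)$ and $G_2(z)-I$ are uniformly bounded on $L^2$, and they tend to zero on each $e_j$ as $z\to0$ in $\Sigma_1$. Hence they tend to zero strongly, and \eqref{restrict} shows that $\norm h_{Y^2(T)}\to0$ as $T\to0$. For $T\le1$, Proposition \ref{prop:maxreg} and \eqref{algebra} with $p=2$ give
\[
\norm{u-\psi_1}_{Y^2(T)}\le\norm h_{Y^2(T)}+C\varepsilon\norm{u-\psi_1}_{Y^2(T)}.
\]
The left-hand side is finite. After decreasing $\varepsilon$ we can absorb the last term, and (iv) follows.
\end{proof}

For strong solutions we use the energy $\cE(t)=E[\psi](t)+E[\psi_t](t)$.

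\begin{theorem}\label{thm:strong}
Let $d\le3$. There are $\varepsilon'\in(0,\varepsilon]$ and $C>0$ such that for all regular data with $\norm\Psi_\X\le\varepsilon'$ the solution of Theorem \ref{thm:main} satisfies
\[
\psi\in H^4(0,T;L^2)\cap H^3(0,T;\D(\A))\cap H^2(0,T;\D(\A^2))\qquad\text{for all }T<\infty,
\]
and
\[
\cE(t)\le C\E^{-2\om_0t}\cE(0),\qquad t\geq0.
\]
There is no restriction on the size of $\cE(0)$.
\end{theorem}
\begin{proof}
Let $\varepsilon'\le\min\{\varepsilon,\varepsilon_1\}$. By Theorem \ref{thm:main}(ii), $\psi$ coincides on some interval $(0,T_0)$ with the solution of Proposition \ref{prop:localstrong}. Thus $u=\psi_t\in H^3(0,T_0;L^2)$. Together with \eqref{decayn} this shows that $v=\E^{\om_-t}u$ belongs to $H:=H^3(0,\infty;L^2)$ and that $|v|\le C\varepsilon'$.

We apply Theorem \ref{thm:moser} to $v(x,\cdot)$ for almost every $x$, square, and integrate over $\Om$. This gives $\norm{v^2}_H\le C\varepsilon'\norm v_H$. Since $v^2=\E^{\om_+t}u^2$, the function $f=-\sigma(u^2)_{tt}$ satisfies
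\[
|f|_++|f_t|_+\le C\varepsilon'\norm v_H.
\]
Coefficientwise, $\cL\psi=f$ and $\cL u=f_t$, with initial values $(\psi_0,\psi_1,\psi_2)$ and $(\psi_1,\psi_2,\psi_3)$. Proposition \ref{prop:energy}, applied to both equations, gives the asserted regularity and
\[
\sup_{t\geq0}\E^{2\om_0t}\cE(t)+\norm v_H^2\le C\cE(0)+C\varepsilon'^2\norm v_H^2.
\]
For small $\varepsilon'$ the last term can be absorbed.
\end{proof}

\begin{remark}\label{rem:compare}
(i) With $w=\psi_t+a\A\psi$, the energy $\Lambda$ of \cite{BK14} is given by
\[
2\Lambda=\norm{\A^{1/2}\psi_{ttt}}^2+\norm{\A\psi_{tt}}^2+\norm{\A\psi_t}^2+\norm{\A^{1/2}w_{tt}}^2+\norm{\A^{1/2}w_t}^2+\norm{\A w}^2.
\]
Clearly $\Lambda\le C\cE$. Conversely, $\Lambda$ controls every term of $\cE$ except $\norm{\A^2\psi_t}^2$, which the equation bounds by $C(\Lambda+\Lambda^2)$. Moreover, $\norm\Psi_\X\le C(\Lambda(0)^{1/2}+\Lambda(0))$ by \eqref{Bemb}. So Theorem \ref{thm:strong} contains the global existence and exponential decay proved in \cite{BK14} for small $\Lambda(0)$.

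(ii) On a smooth domain, the first two spaces in \eqref{BMspace} embed into $L^\infty$, and the third embeds into $L^q$ with $q=\max\{1,d/2\}$. By \eqref{Bemb}, data that are small in \eqref{BMspace} are small in $\X$.

(iii) The converse implications fail even for smooth data. Let $0\neq\eta\in C_c^\infty(\Om)$ have small supremum, and put $v_n=\eta\sin(nx_1)$. The data $(v_n,v_n,\A v_n)$ satisfy the hypotheses of Theorem \ref{thm:main}, and of Theorem \ref{thm:strong} if $d\le3$, for all $n$. However, $\norm{\nabla v_n}_1$ and $\norm{\A v_n}_1$ tend to infinity.
\end{remark}

\section{Optimality}
\subsection{The space of data}
The $\X$-norm of nondegenerate data is controlled by the amplitude of the pressure.

\begin{theorem}\label{thm:converse}
Let $\psi$ be a weak solution on $(0,1)$ with data $\Psi\in L^2\times L^2\times\D(\A^2)'$ such that $1+2\sigma\psi_1\geq0$. If $m=\norm{\psi_t}_{L^\infty(\Om\times(0,1))}$ is finite, then $\Psi\in\X$ and $\norm\Psi_\X\le C(m+m^2)$.
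\end{theorem}
\begin{proof}
Put $M=m+m^2$ and let $g\in C_c^\infty(\Om)$ with $\norm g_1\le1$. In \eqref{weak} we first take $v=\A^{-2}g$ and a fixed $\theta\in C_c^\infty(0,1)$ with integral one. The right-hand side vanishes, $\norm{\A^nv}_1\le C$ for $n\le2$, and $\norm{\psi(t)-\psi_0}_\infty\le m$. Hence $|\spr{\psi_0}g|\le CM$. It follows that $\norm{\psi(t)}_\infty\le CM$ for $0\le t\le1$.

Next let $0<\tau\le1$, $v=\E^{-\tau\A}g$ and $\theta(t)=\theta_1(t/\tau)$ with a fixed $\theta_1\in C_c^\infty([0,1))$. By \eqref{analytic}, $\norm{\A^nv}_1\le C\tau^{-n}$. So the integrand in \eqref{weak} is bounded by $CM\tau^{-2}$ and vanishes for $t>\tau$, and we get
\[
\big|\tau\,\theta_1(0)\spr\gamma{\E^{-\tau\A}g}-\theta_1'(0)\spr\beta{\E^{-\tau\A}g}\big|\le CM.
\]
The choice $\theta_1(0)=1$, $\theta_1'(0)=0$ gives $\tau\norm{\E^{-\tau\A}\gamma}_\infty\le CM$ for $\tau\le1$. By \eqref{ultra} this extends to $\tau>1$, so $\norm\gamma_\B\le CM$.

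The choice $\theta_1(0)=0$, $\theta_1'(0)=1$ gives $\norm\beta_\infty\le CM$, because $\E^{-\tau\A}g\to g$ in $L^\infty$ as $\tau\to0$. Since $1+\sigma\psi_1\geq\frac12$, we have $|\psi_1|\le2|\beta|$. Finally, $\chi=\gamma-(a+b)\A\psi_1$ is estimated by \eqref{Bemb}.
\end{proof}

\begin{corollary}\label{cor:all}
The solutions of Theorem \ref{thm:main} satisfy
\[
C^{-1}\norm\Psi_\X\le\sup_{t>0}\norm{\psi_t(t)}_\infty\le C\norm\Psi_\X.
\]
Moreover, there is $m_0>0$ such that every weak solution on $(0,1)$ with $1+2\sigma\psi_1\geq0$ and $|\psi_t|\le m_0$ is the restriction of one of these global solutions.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:converse} with Theorem \ref{thm:main}(i) and (ii).
\end{proof}

\subsection{The decay rate}
\begin{proposition}
Suppose that for some $\om$ and $C'$ the estimate $\norm{\psi_t(t)}\le C'\E^{-\om t}\norm\Psi_\X$ holds for all $t>0$ and all sufficiently small $\Psi\in\X$. Then $\om\le\om_0$.
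\end{proposition}
\begin{proof}
Let $P_j(s)=0$ and $y(t)=\re\E^{st}$, and take $\Psi=\alpha\,(y(0),y'(0),y''(0))\,e_j$ with small $\alpha>0$. The function $\alpha ye_j$ solves the linear equation with these data. Lemma \ref{lem:modes}, which is equally valid for $\sigma=0$, therefore shows that \eqref{ustar} equals $u_*=\alpha y'e_j+\sigma G_2\psi_1^2$. By \eqref{fixed}, $\psi_t=\alpha y'e_j+O(\alpha^2)$ in $Y^\infty(\infty)$. Dividing the assumed estimate by $\alpha$ and letting $\alpha\to0$, we obtain $y'(t)=O(\E^{-\om t})$. Hence $\re s\le-\om$, and Lemma \ref{lem:roots} gives the claim.
\end{proof}

\subsection{Breakdown of solutions}
Finally we show that smallness cannot be dropped, and that smallness in supercritical norms does not suffice. We may assume $0\in\Om$. Let $B_r$ be the ball of radius $r$ about $0$.

\begin{theorem}\label{thm:breakdown}
There is $K>0$ with the following property. Let $h_0,h_2\in C_c^\infty(B_2)$ satisfy
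\begin{equation}\label{large}
\tfrac14ac^2\Delta^2h_0-\Delta h_2\geq K\qquad\text{on }B_1,
\end{equation}
and let $0<\ell\le1$ with $B_{2\ell}\subset\Om$. For the data
\[
\psi_0(x)=h_0(x/\ell),\qquad\psi_1=0,\qquad\psi_2(x)=\chi(x)=\ell^{-2}(\Delta h_2)(x/\ell),
\]
problem \eqref{ibvp} has a weak solution on $(0,T)$ for small $T>0$, but it has no weak solution on $(0,T)$ for any $T>\ell^2$.
\end{theorem}
\begin{proof}
Here $\beta=0$ and $\gamma=\chi$. Comparing coefficients, we see that
\[
u_*(z)=\int_0^z\big(G_2(w)\chi-ac^2G_1(w)\A\psi_0\big)\,dw.
\]
Thus $\norm{u_*(z)}_\infty=O(|z|)$ on $\Sigma_1$. By \eqref{restrict}, Proposition \ref{prop:fixed} applies for small $T$.

Now suppose that $\psi$ is a weak solution on $(0,T)$ with $T>\ell^2$. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta\neq0$. Put $\eta_\ell(x)=\eta(x/\ell)$ and $\tau(t)=\max\{1-t/\ell^2,0\}$, and use $v=\eta_\ell^8$ and $\theta=\tau^3$ in \eqref{weak}. Inserting $\psi=\psi_0+\int_0^tu$ and $\int_t^T\theta=\ell^2\tau^4/4$, we obtain
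\begin{equation}\label{test}
\int_0^{\ell^2}\!\!\int_{B_\ell}\big(\sigma u^2v\theta''+uZ\big)\,dx\,dt=\spr{\chi-\tfrac14ac^2\ell^2\Delta^2\psi_0}v,
\end{equation}
where
\[
Z=\theta''v+(a+b)\theta'\Delta v+\theta\,(ab\Delta^2v-c^2\Delta v)+\tfrac14ac^2\ell^2\tau^4\Delta^2v.
\]
We have $v\theta''=6\ell^{-4}\tau\eta_\ell^8$ and $|Z|\le C_2\ell^{-4}\tau\eta_\ell^4$, with $C_2$ independent of $\ell$, $h_0$ and $h_2$. With $y=|u|\eta_\ell^4$, the integrand in \eqref{test} is therefore at least
\[
\ell^{-4}\tau\,(6\sigma y^2-C_2y)\geq-\frac{C_2^2}{24\sigma}\,\ell^{-4}.
\]
So the left-hand side of \eqref{test} is at least $-C_2^2|B_1|\ell^{d-2}/(24\sigma)$. By \eqref{large}, the right-hand side is at most $-K\ell^{d-2}\int\eta^8dx$. This is a contradiction if $K\int\eta^8dx>C_2^2|B_1|/(24\sigma)$.
\end{proof}

\begin{remark}
Condition \eqref{large} can be met with $h_0=0$ or with $h_2=0$, by cutting off a multiple of $|x|^2$ or $|x|^4$ outside $B_1$. Fix such $h_0,h_2$ and let $\ell\to0$. The data are smooth, compactly supported and nondegenerate, and they stay bounded in $\X$. The functions $\psi_0$ and $\A^{-1}\psi_2=-h_2(\cdot/\ell)$ are $O(\ell^{d/p-s})$ in $W^{s,p}(\Om)$. Thus smallness of $\psi_0$, $\psi_1$ and $\A^{-1}\chi$ guarantees global existence when measured in $L^\infty$, but not when measured in any $W^{s,p}$ with $0\le s<d/p$, and in particular not in any $L^p$ with $p<\infty$. Likewise, for $d\geq3$ and $\psi_0=\psi_1=0$, smallness of $\psi_2$ suffices in $L^{d/2}$ by \eqref{Bemb}, but in no $L^q$ with $1\le q<d/2$.
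\end{remark}

\begin{appendix}
\section{Results from the literature}
We state the three quoted results in the form in which they are used.

\begin{theorem}\label{thm:gauss}
Let $\Om\subset\R^d$ be open and let $\A$ be the negative Dirichlet Laplacian.
\begin{enumerate}
\item[(i)] {\rm(\cite[Section 2.1]{Dav89})} The operator $\E^{-t\A}$ has a nonnegative integral kernel bounded by $(4\pi t)^{-d/2}\E^{-|x-y|^2/(4t)}$.
\item[(ii)] {\rm(\cite{Ouh95})} The semigroup $\E^{-t\A}$ is holomorphic of angle $\pi/2$ on $L^1(\Om)$. In particular, for $v\in L^1\cap L^2$ one has $\norm{\A^n\E^{-t\A}v}_1\le C_nt^{-n}\norm v_1$ for $0<t\le1$, and for each $\vartheta<\pi$ there is $C_\vartheta$ such that $\norm{(\zeta+\A)^{-1}v}_1\le C_\vartheta|\zeta|^{-1}\norm v_1$ whenever $|\arg\zeta|\le\vartheta$ and $|\zeta|\geq C_\vartheta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.6.1]{ABHN11}}]\label{thm:laplace}
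Let $X$ be a Banach space and let $F:\C\setminus(-\infty,-\kappa]\to X$ be holomorphic. Suppose that $(s+\kappa)F(s)$ is bounded on $|\arg(s+\kappa)|\le\vartheta$ for every $\vartheta<\pi$. Then there is a holomorphic function $G:\{\re z>0\}\to X$ such that $\E^{\kappa z}G(z)$ is bounded on $|\arg z|\le\alpha$ for every $\alpha<\pi/2$, and $F(s)=\int_0^\infty\E^{-st}G(t)\,dt$ for $s>-\kappa$.
\end{theorem}

\begin{theorem}[Moser's inequality, {\cite[Chapter 13, Section 3]{Tay11}}]\label{thm:moser}
For $I=\R$ and $y\in H^3(I)$,
\[
\norm{y^2}_{H^3(I)}\le C\norm y_{L^\infty(I)}\norm y_{H^3(I)}.
\]
The same holds for $I=(0,\infty)$, since extension by higher order reflection is bounded in both $H^3$ and $L^\infty$.
\end{theorem}
\end{appendix}

\end{document}
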